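# Burdzy's test for minimal thinness without scaling assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that minimal thinness in a half-space is governed by the harmonic potential measure $q(A)=\int_0^\infty \mathbb P(X_t\in A)\,dt/t$. This gives a Beurling–Dahlberg theorem for every symmetric Lévy process with transition densities. It also gives a necessary and sufficient test for Lipschitz subgraphs, at the origin and at infinity, for every isotropic unimodal Lévy process that is not compound Poisson. Unimodality can be dropped when the Lipschitz constant is below $\sqrt3$, and this threshold is sharp. Among unimodal processes, Burdzy's original test holds exactly when the characteristic exponent satisfies weak lower scaling.

## 1. Introduction

Let $d\ge2$, $H=\{x=(\tilde x,x_d):x_d>0\}$ and $B_r=B(0,r)$. For a Lipschitz function $f:\mathbb R^{d-1}\to[0,\infty)$ put $A_f=\{x\in H:x_d\le f(\tilde x)\}$. Two theorems are classical for Brownian motion.

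* **(BD)** (Beurling [3], Dahlberg [8].) If a Borel set $A\subset H$ is minimally thin at $0$, then $\int_{A\cap B_1}|x|^{-d}dx<\infty$.
* **(B)** (Burdzy [6]; see also Gardiner [10].) For every Lipschitz $f\ge0$, the set $A_f$ is minimally thin at $0$ if and only if $\int_{|y|<1}f(y)|y|^{-d}dy<\infty$.

Kim, Song and Vondraček [13] proved both for a class of subordinate Brownian motions. Their Laplace exponents are complete Bernstein functions, comparable at infinity to a regularly varying function of positive index.

The strongest later results we know are those of the same authors in [14], based on Aikawa's method [1]. They concern transient, purely discontinuous symmetric Lévy processes. The Lévy density must be comparable to a positive radial nonincreasing function $j$ with $j(r)\le cj(r+1)$ for $r\ge1$. The corresponding exponent must satisfy
$$c_1L^{\beta_1}\le \psi(Lu)/\psi(u)\le c_2L^{\beta_2}\qquad (L,u\ge1),\qquad 0<\beta_1\le\beta_2<2 .$$
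That paper also treats more general domains and, under further scaling assumptions, the point at infinity.

These proofs rest on scale-invariant Harnack and boundary Harnack inequalities, which can fail for unimodal Lévy processes [11]. Here we remove the scaling assumptions in the half-space and identify the weight that replaces $|x|^{-d}$.

### Setting

Throughout, $X$ is a symmetric Lévy process in $\mathbb R^d$ with characteristic exponent $\psi$, and $X_t$ has a density $p_t$ for every $t>0$. Every isotropic Lévy process that is not compound Poisson has such densities, since $d\ge 2$ [18]. We call $X$ *unimodal* if each $p_t$ is radial and radially nonincreasing. Every subordinate Brownian motion with unbounded Laplace exponent is unimodal. Radial functions are identified with their profiles. Put
$$q(x)=\int_0^\infty p_t(x)\,\frac{dt}{t},\qquad q(A)=\int_Aq(x)\,dx .$$

Let $\tau$ be the exit time from $H$. Let $P_t$ and $G$ be the semigroup and Green function of $X$ killed at $\tau$. For Borel $A\subset H$ put
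$$T_A=\inf\{t>0:X_t\in A\},\qquad P_Au(x)=\mathbb E_x[u(X_{T_A});T_A<\tau].$$
Let $V$ be the renewal function of the ladder height process of the last coordinate $X^d$, and set $v(x)=V(x_d)$.

Proposition 8 shows that $G(\cdot,y)/v(y)$ converges vaguely, as $y\to0$, to a minimal harmonic function $M$. Thus $M$ is the Martin kernel at $0$. In the settings of [13, 14] it is a constant multiple of the kernel used there. As usual, $A$ is *minimally thin at $0$* if $P_AM\ne M$. We call $A$ *minimally thin at infinity* if $P_Av\neq v$. Finally, $\mathbb P^\uparrow$ is the law of $X$ started at $0$ and conditioned to stay in $H$, defined in Section 2.

### Results

For $A\subset H$ and $0<\delta\le\frac12$ let $A^\delta=\bigcup_{x\in A}B(x,\delta x_d)$.

**Theorem 1.** *Let $A\subset H$ be Borel.*

*(a) We have*
$$\mathbb P^\uparrow(T_A<\infty)\ge 1-e^{-q(A)}.$$
*If $A$ is minimally thin at $0$, then $q(A\cap B_1)<\infty$. If $A$ is minimally thin at infinity, then $q(A\setminus B_1)<\infty$.*

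*(b) If $X$ is isotropic, then*
$$\mathbb P^\uparrow(T_A<\infty)\le C(d,\delta)\,q(A^\delta),$$
*with a constant independent of $X$. In this case $A$ is minimally thin at $0$ if $q(A^\delta\cap B_1)<\infty$, and at infinity if $q(A^\delta\setminus B_1)<\infty$.*

**Theorem 2.** *Let $X$ be isotropic and let $f\ge0$ have Lipschitz constant $a$. Assume that $X$ is unimodal or that $a<\sqrt3$. The following are equivalent:*

1. *$A_f$ is minimally thin at $0$;*
2. *$\int_{|y|<1}f(y)\,q(|y|)\,dy<\infty$;*
3. *$\int_0^1\mathbb P(X_t\in A_f)\,dt/t<\infty$.*

*The same holds at infinity, with the integrals taken over $|y|>1$ and $t>1$.*

*For every $a>\sqrt3$ there are an isotropic $X$ and an $a$-Lipschitz $f$ for which condition 2 holds while conditions 1 and 3 fail.*

**Corollary 3.** *For unimodal $X$, each of* (B) *and* (BD) *holds if and only if there are $c,\beta>0$ such that*
$$\psi(Lu)\ge cL^\beta\psi(u)\qquad(L,u\ge1).\tag{LS}$$

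Corollary 3 contains the main theorem of [13] and determines its exact range of validity among unimodal processes. Outside that range the test changes.

**Corollary 4.** *Let $X$ be a subordinate Brownian motion with unbounded Laplace exponent $\phi$. Suppose that $\ell(u)=u\phi'(u)/\phi(u)$ is slowly varying at infinity. Then $A_f$ is minimally thin at $0$ if and only if*
$$\int_{|y|<1}f(y)\,|y|^{-d}\,\ell(|y|^{-2})\,dy<\infty .$$

For the geometric stable processes, $\psi(\xi)=\log(1+|\xi|^\alpha)$ with $0<\alpha\le2$, we have $\ell(u)\sim1/\log u$. So if $f(y)=|y|/\log(1/|y|)$ near $0$, then $A_f$ is minimally thin for these processes, but not for Brownian motion or any isotropic stable process.

We treat only the half-space, and our sufficient conditions require isotropy. For non-unimodal isotropic $X$ and $a\ge\sqrt3$, we do not know whether condition 3 implies condition 1.

The proof uses two inequalities in place of Harnack inequalities. One extends Sparre Andersen's identity, as an inequality, to arbitrary sets (Lemma 6). The other bounds convolution powers of $x_d\,q$ (Lemma 7).

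## 2. Standard facts

For $\lambda>0$ let $q_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt/t$. We have $\mathbb E(1\wedge|X_t|^2)\le Ct$, and $\mathbb P(|X_t|\le r)\le C_rt^{-1/2}$ by [15, Lemma 48.3]. Hence $q$ is finite on compact subsets of $\mathbb R^d\setminus\{0\}$, we have $\int(1\wedge|x|)\,dq_\lambda<\infty$, and
$$\begin{aligned}
q(A\cap B_1)<\infty&\iff q_\lambda(A)<\infty\iff\int_0^1\mathbb P(X_t\in A)\frac{dt}t<\infty,\\
q(A\setminus B_1)<\infty&\iff\int_1^\infty\mathbb P(X_t\in A)\frac{dt}t<\infty .
\end{aligned}\tag{1}$$
The version $p_t=p_{t/2}*p_{t/2}$ is lower semicontinuous and, by symmetry, positive at $0$. Taking convolutions shows that for each $x$ we have $p_t(x)>0$ for all large $t$. So $q_\lambda>0$.

The process $X^d$ is symmetric and not compound Poisson, so $0$ is regular for both open half-lines. Let $\mathbf e$ be an independent exponential time of rate $\lambda$. We use two facts from fluctuation theory; see [2, Chapters IV and VI], [7] and, for the vector setting, [12].

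**(F1)** Almost surely, the infimum of $X^d$ over $[0,\mathbf e]$ is attained, as a value or a left limit, at a single time $g\in(0,\mathbf e)$, and $X$ is continuous at $g$. The variables $-X_g$ and $X_{\mathbf e}-X_g$ are independent and have the same law.

**(F2)** Record the increments of $X$ during each excursion of $X^d$ above its running infimum, and let $\mathbf n$ be the Itô measure of these excursions. Under $\mathbf n$, paths start at $0$ and lie in $H$ during $(0,\zeta)$, where $\zeta$ is the lifetime. At positive stopping times they have the strong Markov property with semigroup $P_t$. We can normalize so that $\mathbf n(1-e^{-\lambda\zeta})=\sqrt\lambda$ for all $\lambda>0$. The path $Y=(X_{g+t}-X_g)_{0\le t\le \mathbf e-g}$ then satisfies, for measurable $\Phi\ge 0$,
$$\mathbb E\,\Phi(Y)=\sqrt\lambda\;\mathbf n\!\int_0^\zeta e^{-\lambda t}\,\Phi(X|_{[0,t]})\,dt.\tag{2}$$

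Fact (F2) is ordinary excursion theory and the compensation formula. It applies to the vector increments because $X$ starts afresh at each inverse local time.

Put
$$n_t=\mathbf n(X_t\in\cdot\,;t<\zeta),\qquad M_\lambda=\int_0^\infty e^{-\lambda t}n_t\,dt,\qquad M=M_0 .$$
Let $V_\lambda(r)=M_\lambda(\{x_d<r\})$ and $v_\lambda(x)=V_\lambda(x_d)$. By (2), both variables in (F1) have law $\sqrt\lambda M_\lambda$. Therefore
$$\mathbb P_x(\mathbf e<\tau)=\sqrt\lambda\,v_\lambda(x).\tag{3}$$
As $\lambda\downarrow0$, this identifies $V_0$ with the renewal function $V$ [7]. In particular, $V$ is finite, positive, nondecreasing and subadditive, and $V(0+)=0$.

Splitting at $g$ and letting $\lambda\downarrow0$ also gives the Green function formula (compare Tamura and Tanaka [17])
$$G\varphi(x)=\int_{\{z_d<x_d\}}M(dz)\int\varphi(x-z+w)\,M(dw).\tag{4}$$

By (3) and the Markov property, for fixed $t>0$,
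$$P_tv_\lambda=e^{\lambda t}\big(v_\lambda+O(\sqrt\lambda)\big),\qquad
\int v_\lambda\,dn_t=e^{\lambda t}\Big(1-\lambda^{-1/2}\,\mathbf n\big(1-e^{-\lambda(t\wedge\zeta)}\big)\Big).$$
Since $\mathbf n(t\wedge\zeta)<\infty$, letting $\lambda\downarrow0$ gives $P_tv=v$ and $\int v\,dn_t=1$.

The law $\mathbb P^\uparrow$ is defined by $d\mathbb P^\uparrow=v(X_t)1_{\{t<\zeta\}}\,d\mathbf n$ on events determined by time $t$. For every stopping time $T>0$,
$$\mathbb P^\uparrow(T<\infty)=\mathbf n(v(X_T);T<\zeta).\tag{5}$$
Under $\mathbb P^\uparrow$, the process $(1/v(X_t))_{t>0}$ is a positive supermartingale with mean $\mathbf n(\zeta>t)\to0$. Hence $X^d_t\to\infty$ almost surely.

## 3. Two inequalities from random walks

Let $\mathcal F$ be a family of nonempty subsets of a finite set $I$. Call an ordering of $I$ *good* if all its nonempty initial segments belong to $\mathcal F$, and let $\operatorname{ord}(\mathcal F)$ be the number of good orderings. Let $\operatorname{cyc}(\mathcal F)$ be the number of permutations of $I$ all of whose cycles, viewed as sets, belong to $\mathcal F$.

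**Lemma 5.** $\operatorname{ord}(\mathcal F)\le\operatorname{cyc}(\mathcal F)$.

*Proof.* We compare with the Chinese restaurant recursion for permutations by gluing adjacent letters, an idea suggested by Lazard elimination.

Both numbers equal $1$ if $I$ is empty. Otherwise fix $i\in I$ and let $I'=I\setminus\{i\}$. Let $\mathcal F'$ consist of the members of $\mathcal F$ contained in $I'$. For $j\in I'$ let
$$\mathcal F_j=\{C\subset I':j\notin C,\ C\in\mathcal F\}\cup\{C\subset I':j\in C,\ C\cup\{i\}\in\mathcal F\}.$$
Classifying permutations by the image of $i$ gives
$$\operatorname{cyc}(\mathcal F)=1_{\{i\}\in\mathcal F}\operatorname{cyc}(\mathcal F')+\sum_{j\in I'}\operatorname{cyc}(\mathcal F_j).$$

If $i$ is adjacent to $j$ in a good ordering, then deleting $i$ leaves an ordering that is good for $\mathcal F_j$. We choose $j$ as follows.

* If $\{i\}\notin\mathcal F$, then $i$ is not first. Take $j$ to be its predecessor.
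* If $\{i\}\in\mathcal F$, take $j$ to be its successor. If there is none, deleting $i$ leaves an ordering that is good for $\mathcal F'$.

In either case the resulting map is injective. Hence
$$\operatorname{ord}(\mathcal F)\le1_{\{i\}\in\mathcal F}\operatorname{ord}(\mathcal F')+\sum_{j\in I'}\operatorname{ord}(\mathcal F_j),$$
and induction on $|I|$ finishes the proof. ∎

**Lemma 6.** *For any random walk $S$ in $\mathbb R^d$ started at $0$, any Borel set $D$ and $0<s<1$,*
$$\sum_{k\ge0}s^k\,\mathbb P(S_1,\dots,S_k\in D)\le\exp\Big(\sum_{k\ge1}\frac{s^k}{k}\,\mathbb P(S_k\in D)\Big).$$

*Proof.* Let $\xi_i$ be the steps. Let $\mathcal F$ consist of the nonempty sets $C\subset\{1,\dots,k\}$ with $\sum_{i\in C}\xi_i\in D$. By exchangeability, Lemma 5 and independence,
$$\mathbb P(S_1,\dots,S_k\in D)=\frac{\mathbb E\operatorname{ord}(\mathcal F)}{k!}\le\frac1{k!}\sum_{\pi\in\mathfrak S_k}\ \prod_{C\text{ cycle of }\pi}\mathbb P(S_{|C|}\in D).$$
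Now apply the exponential formula for cycles. ∎

### Discretization

Fix $\lambda>0$. For $\varepsilon>0$ put $S_k=X_{k\varepsilon}$, $s=e^{-\lambda\varepsilon}$, $N=\lfloor\mathbf e/\varepsilon\rfloor$ and
$$q^\varepsilon=\sum_{k\ge1}\frac{s^k}k\,\mathbb P(S_k\in\cdot).$$
Suppose $\varphi$ is continuous almost everywhere and $|\varphi|\le C(1\wedge|x|)$. Then $e^{-\lambda t}\mathbb E\varphi(X_t)/t$ is continuous in $t>0$ and is $O(e^{-\lambda t}t^{-1/2})$. Its Riemann sums therefore converge:
$$\int\varphi\,dq^\varepsilon\to\int\varphi\,dq_\lambda\qquad(\varepsilon\to0).\tag{6}$$

Let $m$ be the almost surely unique minimizer of $S^d_k$ over $0\le k\le N$, and let $Y^\varepsilon=(S_{m+k}-S_m)_{0\le k\le N-m}$. Since $\mathbb P(N=k)=(1-s)s^k$, the law of $Y^\varepsilon$ is proportional to
$$\sum_{k\ge0}s^k\,\mathbb P\big((S_0,\dots,S_k)\in\cdot\,;\ S_1,\dots,S_k\in H\big).\tag{7}$$
By (F1), almost surely $\varepsilon m\to g$, $S_m\to X_g$ and $S_N\to X_{\mathbf e}$.

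Let $\sigma=\min\{k:S_k\in H\}$ and $\Pi=\mathbb E[s^\sigma;S_\sigma\in\cdot]$. The duality lemma and the cycle lemma [9, XII.2, XII.6–7] give the classical identities
$$U:=\sum_{k\ge0}s^k\,\mathbb P(S_k\in\cdot\,;S_1,\dots,S_k\in H)=\sum_{j\ge0}\Pi^{*j},\qquad q^\varepsilon|_H=\sum_{j\ge1}\frac{\Pi^{*j}}j.\tag{8}$$
They hold for vector-valued walks because reversing or cyclically permuting the steps preserves $S_k$. In particular, $U$ is the convolution exponential of $q^\varepsilon|_H$, and the measure (7) has total mass $e^{q^\varepsilon(H)}$.

**Lemma 7.** *Let $\mu=q_\lambda|_H$ and $Q(dx)=x_d\,\mu(dx)$.*

*(a) $\sqrt\lambda M_\lambda$ is the law of the absolutely convergent sum of the points of a Poisson process with intensity $\mu$.*

*(b) For every $j\ge1$,*
$$Q^{*j}(dx)\le\frac{x_d^{\,j}}{(j-1)!}\,\mu(dx).$$

Part (a) is the known multidimensional Spitzer identity; see [16].

*Proof.* (a) By (7) and (8), $S_N-S_m$ has characteristic function $\exp\int_H(e^{i\xi\cdot x}-1)\,q^\varepsilon(dx)$. Let $\varepsilon\to0$ and use (6).

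(b) For a positive measure $\rho$ on $\overline H$ write $\partial\rho=x_d\,\rho$. The operation $\partial$ obeys the Leibniz rule for convolution. Let $Q^\varepsilon=\partial(q^\varepsilon|_H)$. By (8),
$$Q^\varepsilon=\partial\Pi*U,\qquad \partial U=\partial\Pi*U*U.$$
Therefore
$$\partial Q^\varepsilon=\partial^2\Pi*U+Q^\varepsilon*Q^\varepsilon\ge Q^\varepsilon*Q^\varepsilon .$$
By (6), $Q^\varepsilon\to Q$ vaguely on $H$. So for $0\le\varphi\in C_c(H)$,
$$\int\varphi\,d(Q*Q)\le\liminf_{\varepsilon\to0}\int\varphi\,d(Q^\varepsilon*Q^\varepsilon)\le\int\varphi\,d(\partial Q).$$
It follows that $\partial(Q^{*j})=j\,\partial Q*Q^{*(j-1)}\ge j\,Q^{*(j+1)}$. Induction gives (b). ∎

## 4. The Martin kernel

Two excessive functions that agree almost everywhere agree everywhere, because $P_t$ has densities. The same is true of inequalities between them.

**Proposition 8.**

*(a) The measure $M$ has an excessive density, again denoted by $M$, which is positive almost everywhere on $H$. For $\varphi\in C_c(H)$, the function $G\varphi(y)/v(y)$ is bounded and tends to $\int\varphi\,dM$ as $y\to0$ in $H$.*

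*(b) $P_AM\neq M$ if and only if $\mathbf n(T_A>0)>0$.*

*(c) $M$ is harmonic: $P_{H\setminus D}M=M$ for every open $D$ with compact closure in $H$. It is minimal: if $M=u+u'$ with $u,u'$ excessive, then $u$ is a multiple of $M$.*

*(d) $P_Av\ne v$ if and only if $\{t:X_t\in A\}$ is bounded with positive $\mathbb P^\uparrow$-probability.*

*Proof.* (a) The excessive function $Gn_s$ is a density of $\int_s^\infty n_t\,dt$. Its increasing limit as $s\downarrow0$ is an excessive density of $M$. Lemma 7(a) and the Mecke formula give $x_dM_\lambda=Q*M_\lambda$. Since $q_\lambda>0$ and $V_\lambda>0$, the density is positive almost everywhere.

The function $h(u)=\int\varphi(u+w)\,M(dw)$ is bounded and continuous on $\overline H$, because $M$ is finite on strips. By (4), $G\varphi(y)/v(y)$ is the average of $h(y-z)$ with respect to $M$ restricted to $\{z_d<y_d\}$. It remains to show that these averaging measures concentrate at $0$.

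Fix $\eta>0$ and let $T=\inf\{t:|X_t|>\eta\}$. By (4),
$$G1_{\{z_d<r\}}(x)\le V(r)\big(V(x_d)-V((x_d-r)^+)\big)\le V(r)\,\big(v(x)\wedge V(r)\big).$$
The strong Markov property gives
$$\frac{M(\{z_d<r,\ |z|>\eta\})}{V(r)}\le\mathbf n\big(v(X_T)\wedge V(r);T<\zeta\big).$$
The right side tends to $0$ as $r\to0$, by (5) and dominated convergence.

(b) Let $T_A^s=\inf\{t>s:X_t\in A\}$ and $0\le\varphi\in C_c(H)$. Hunt's switching identity [4, VI.1.16] says that the kernel $P_AG$ is symmetric. Hence
$$\int\varphi\,P_AGn_s\,dx=\int P_AG\varphi\,dn_s=\mathbf n\!\int_{T_A^s\wedge\zeta}^\zeta\varphi(X_t)\,dt.$$
Letting $s\downarrow0$ gives
$$\int\varphi\,(M-P_AM)\,dx=\mathbf n\!\int_0^{T_A\wedge\zeta}\varphi(X_t)\,dt,$$
which proves (b).

(c) Harmonicity follows from (b), since excursions start at $0$.

For minimality put $u_s=(u-P_su)/s$, which is defined almost everywhere. Then $0\le u_s\le(M-P_sM)/s$, so
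$$v\,u_s\,dx\le\frac1s\int_0^s\mathbb P^\uparrow(X_t\in dx)\,dt.$$
The right side tends weakly to $\delta_0$. Thus $vu_s\,dx\to c\delta_0$ along some sequence $s\to0$, and (a) gives $\int u_s\,G\varphi\,dx\to c\int\varphi\,dM$.

On the other hand, $P_tu\le P_tM\to0$ in $L^1_{\rm loc}(H)$ as $t\to\infty$. Therefore
$$\int u_s\,G\varphi\,dx=\frac1s\int_0^s\!\!\int\varphi\,P_tu\,dx\,dt\to\int\varphi u\,dx.$$
Hence $u=cM$.

(d) By (5), $\mathbb P^\uparrow(T^t_A=\infty)=\int(v-P_Av)\,dn_t$. Integrating over $t>0$ gives $\int(v-P_Av)M\,dx$. By (a), this is positive exactly when $P_Av\ne v$. ∎

## 5. Proof of Theorem 1(a)

Let $K\subset A$ be compact. Let $O=K+B_\eta$, with $\eta$ so small that $\overline O\subset H$. By (7), and by Lemma 6 with $D=H\setminus O$,
$$\mathbb P(Y^\varepsilon\text{ avoids }O)\le e^{q^\varepsilon(H\setminus O)-q^\varepsilon(H)}=e^{-q^\varepsilon(O)}.$$

Suppose the range of $Y$ has distance greater than $2\eta$ from $K$. Then $Y^\varepsilon$ avoids $O$ for all small $\varepsilon$, because $\varepsilon m\to g$ and $X$ is continuous at $g$. By (6), $\liminf q^\varepsilon(O)\ge q_\lambda(K)$. Apply Fatou's lemma and then let $\eta\downarrow0$. This shows that the range of $Y$ has positive distance from $K$ with probability at most $e^{-q_\lambda(K)}$.

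By (F2) and quasi-left-continuity, $Y$ almost surely hits $K$ when this distance is zero. Thus
$$\mathbb P(Y\text{ avoids }K)\le e^{-q_\lambda(K)}.\tag{9}$$
By (2), (3) and (5),
$$\mathbb P(Y\text{ hits }K)=\mathbf n\big(e^{-\lambda T_K}v_\lambda(X_{T_K});T_K<\zeta\big)\le\mathbb P^\uparrow(T_A<\infty).$$
Taking the supremum over $K$ and $\lambda$ proves the stated inequality.

Suppose $q(A\cap B_1)=\infty$. Then $q_\lambda(A)=\infty$ by (1), so $Y$ hits $A$ almost surely by (9). By (2), $\mathbf n(t<T_A\wedge\zeta)=0$ for almost every $t$. Hence $\mathbf n(T_A>0)=0$, and $A$ is not minimally thin at $0$ by Proposition 8(b).

Suppose $q(A\setminus B_1)=\infty$. Then $q(A\setminus B_\rho)=\infty$ for every $\rho\ge1$. So, $\mathbb P^\uparrow$-almost surely, the path hits every $A\setminus B_\rho$ and hence visits $A$ at arbitrarily large times. By Proposition 8(d), $A$ is not minimally thin at infinity. ∎

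## 6. Proof of Theorem 1(b)

In this section $X$ is isotropic, so $q$ and $q_\lambda$ are radial. We use polar coordinates on $H$:
$$x=R(\omega\cos\theta,\sin\theta),\quad \omega\in S^{d-2},\ 0<\theta\le\tfrac\pi2,\qquad dx=R^{d-1}\cos^{d-2}\theta\,dR\,d\theta\,d\omega.\tag{10}$$

**Lemma 9.** *For all $r>0$,*
$$q(B_{2r}\setminus B_r)\le C,\qquad M(B_r)\ge c\,V(r),$$
*where $c,C>0$ depend only on $d$.*

*Proof.* Let $\gamma_r(x)=e^{-|x|^2/(2r^2)}$ and let $W$ be a standard Gaussian vector. Then $\mathbb E\gamma_r(X_t)=\mathbb Ee^{-t\psi(W/r)}$. Frullani's formula gives
$$\int(\gamma_R-\gamma_r)\,dq_\lambda=\mathbb E\log\frac{\lambda+\psi(W/r)}{\lambda+\psi(W/R)}\qquad(r<R).\tag{11}$$
For $R=2r$ this is at most $\log4$, since $\psi(2\xi)\le4\psi(\xi)$. The function $\gamma_{2r}-\gamma_r$ is nonnegative, and is bounded below on $B_{2r}\setminus B_r$ by an absolute positive constant. Letting $\lambda\downarrow0$ proves the first bound.

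Let $\rho=r/L$, where $L$ is a positive integer. By Lemma 7(a), the normalization of $e^{-x_d/\rho}M_\lambda$ is the law of a Poisson sum $Z$ with intensity $e^{-x_d/\rho}\mu$. The average of $e^{-x_d/\rho}1_H$ over the sphere of radius $R$ is at most $C(1\wedge\rho/R)$. Summing over dyadic annuli gives
$$\mathbb P(|Z|\ge r)\le\int\Big(1\wedge\frac{|x|}r\Big)e^{-x_d/\rho}\mu(dx)\le C\sum_{k\in\mathbb Z}\Big(1\wedge\frac{2^k}L\Big)(1\wedge2^{-k}).$$
Choose $L=L(d)$ so that this is at most $\frac12$. Then
$$M_\lambda(B_r)\ge\tfrac12\int e^{-x_d/\rho}\,dM_\lambda\ge \frac{V_\lambda(\rho)}{2e}.$$
Let $\lambda\downarrow0$ and use $V(\rho)\ge V(r)/L$. ∎

The next estimate replaces pointwise bounds on the Martin kernel.

**Lemma 10.** *If $F\subset\{3r\le x_d\le hr\}$ is Borel, then*
$$M(F)\le C(d,h)\,V(r)\,q\big((F+B_{4r})\cap H\big).$$

*Proof.* Let $Z=\sum z_i$ be the Poisson sum of Lemma 7(a), with $|z_1|\ge|z_2|\ge\cdots$. Put $b_j=rj^{-3/2}$ and $\mu_j=\mu|_{\{|z|>b_j\}}$.

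*Step 1: separate the short points.* By Lemma 9, the number $N_j$ of points longer than $b_j$ is Poisson with mean $O(1+\log j)$. Hence
$$\sum_j\mathbb P(|z_j|>b_j)\le\sum_jj^{-2}\,\mathbb EN_j^2<\infty.$$
Almost surely there is therefore a last index $J$ with $|z_J|>b_J$; set $J=0$ if there is no such index. Then $\sum_{i>J}|z_i|\le r\sum_{i\ge1}i^{-3/2}<3r$.

If $Z\in F$, then $J\ge1$. So for some $j\ge1$ there is a set of $j$ points, each longer than $b_j$, whose sum lies in $F+B_{3r}$, while the sum of the other points lies in $B_{3r}$. The multivariate Mecke formula computes the expected number of such sets and gives
$$\mathbb P(Z\in F)\le\mathbb P(Z\in B_{3r})\sum_{j\ge1}\frac{\mu_j^{*j}(F+B_{3r})}{j!}.$$
Since $M_\lambda(B_{3r})\le V(3r)\le3V(r)$, we obtain
$$M_\lambda(F)\le3V(r)\sum_{j\ge1}\frac{\mu_j^{*j}(F+B_{3r})}{j!}.\tag{12}$$

*Step 2: rotate the long points away from the boundary.* Fix $j$. For $z\in H$ with $R=|z|>b_j$ put $\beta=b_j/(2R)<\frac12$. In the coordinates (10), define $\Theta z$ by replacing $\theta$ with $\theta+\beta$ if $\theta<\beta$, and let $\Theta z=z$ otherwise. Then
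$$|\Theta z-z|\le b_j/2,\qquad(\Theta z)_d\ge R\sin\beta\ge b_j/4 .$$
The density $q_\lambda$ is radial, and $\cos\theta>\frac12$ for $\theta<2\beta$. So the image of $\mu_j$ under $\Theta$ satisfies
$$\Theta_*\mu_j\le2^d\,1_{\{x_d\ge b_j/4\}}\,\mu\le 2^{d+2}b_j^{-1}Q .$$
Applying $\Theta$ to $j$ points moves their sum by at most $jb_j/2<r$. Lemma 7(b) now gives
$$\mu_j^{*j}(F+B_{3r})\le\Big(\frac{2^{d+2}}{b_j}\Big)^jQ^{*j}(F+B_{4r})\le\frac{\big(2^{d+2}(h+4)\,j^{3/2}\big)^j}{(j-1)!}\,\mu(F+B_{4r}).$$

The series $\sum_j(Cj^{3/2})^j/(j!\,(j-1)!)$ converges for every $C$. Insert the last bound into (12) and let $\lambda\downarrow0$. ∎

*Proof of Theorem 1(b).* For $k\in\mathbb Z$ put
$$A_k=A\cap\{2^k\le x_d<2^{k+1}\},\qquad r=\delta2^k/6,\qquad F=A_k+B_{2r}.$$
Then $F\subset\{3r\le x_d\le(12/\delta+2)r\}$.

For $x\in\overline{A_k}$, formula (4) and Lemma 9 give $G1_F(x)\ge M(B_r)^2\ge c^2V(r)^2$. By the strong Markov property,
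$$c^2V(r)^2\,\mathbf n(T_{A_k}<\zeta)\le M(F).$$
Using (5), Lemma 10 and the subadditivity of $V$, we get
$$\mathbb P^\uparrow(T_{A_k}<\infty)\le\frac{V(2^{k+1})\,M(F)}{c^2V(r)^2}\le C(d,\delta)\,q(A_k+B_{6r}).$$
Now $A_k+B_{6r}\subset A^\delta\cap\{2^{k-1}<x_d<2^{k+2}\}$. Each point lies in at most three of these strips, so summing over $k$ proves the stated inequality.

Suppose $q(A^\delta\cap B_1)<\infty$. Since $(A\cap B_\rho)^\delta\subset A^\delta\cap B_{2\rho}$,
$$\mathbb P^\uparrow(T_A=0)\le\mathbb P^\uparrow(T_{A\cap B_\rho}<\infty)\to0\qquad(\rho\to0).$$
Hence $\mathbf n(T_A>0)>0$, and $A$ is minimally thin at $0$ by Proposition 8(b).

Suppose $q(A^\delta\setminus B_1)<\infty$. Since $(A\setminus B_\rho)^\delta\subset A^\delta\setminus B_{\rho/2}$, for large $\rho$ the conditioned process avoids $A\setminus B_\rho$ with positive probability. As $X^d_t\to\infty$, Proposition 8(d) shows that $A$ is minimally thin at infinity. ∎

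## 7. Proof of Theorem 2

Let $\sigma_f(R)$ be the surface measure of $\{u\in S^{d-1}:Ru\in A_f\}$, and let $m_f(R)=R^{-1}\int_{S^{d-2}}f(R\omega)\,d\omega$. For an interval $I\subset(0,\infty)$,
$$q(A_f\cap\{|x|\in I\})=\int_I\sigma_f(R)\,q(R)R^{d-1}dR,\qquad
\int_{|y|\in I}f(y)q(|y|)\,dy=\int_Im_f(R)\,q(R)R^{d-1}dR.\tag{13}$$
Compact subintervals of $(0,\infty)$ contribute finite amounts to both integrals.

If $f(0)>0$, then $\sigma_f$ and $m_f$ are bounded below near $0$. Since $q(B_\rho)=\infty$ for all $\rho>0$, all three conditions at the origin fail, by (13), (1) and Theorem 1(a).

We treat the two remaining cases together: the origin, with $f(0)=0$ and $R<1$; and infinity, with $R>1$. In both, $f(R\omega)/R\le K:=a+f(0)$.

**1 ⇒ 3.** This follows from Theorem 1(a) and (1).

**3 ⇒ 2.** Let $0<\theta\le f(R\omega)/((1+K)R)$, so that $\theta<1$. Then
$$R\sin\theta+aR(1-\cos\theta)\le(1+a)R\theta\le f(R\omega).$$
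The Lipschitz condition gives $R\sin\theta\le f(R\omega\cos\theta)$. Hence $\sigma_f\ge c\,m_f$. Apply (1) and (13).

**2 ⇒ 1.** Take $\delta$ with $a\delta<1$ and put $\kappa=(1+\delta)/(1-a\delta)$. If $x\in A_f$ and $|w-x|<\delta x_d$, then $w_d\le(1+\delta)x_d$ and $f(\tilde w)\ge(1-a\delta)x_d$. So $(A_f)^\delta\subset A_{\kappa f}$. By Theorem 1(b), it suffices to show that $A_{\kappa f}$ has finite $q$-measure near $0$, respectively near infinity.

If $X$ is unimodal, this follows from $q(x)\le q(|\tilde x|)$ by integrating in $x_d$.

If $a<\sqrt3$, choose $\delta$ so small that $\kappa a<\sqrt3$. Points of $A_{\kappa f}$ then have $\theta\le\pi/3$. This holds for all of them if $f(0)=0$, and for those with large $R$ in general. For such points,
$$1-\cos\theta=\sin\theta\tan(\theta/2)\le\frac{\sin\theta}{\sqrt3},$$
and therefore
$$R\sin\theta\le\kappa f(R\omega\cos\theta)\le\kappa f(R\omega)+\frac{\kappa a}{\sqrt3}\,R\sin\theta .$$
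Thus $\theta\le Cf(R\omega)/R$, so $\sigma_{\kappa f}\le Cm_f$. Apply (13).

**Sharpness of $\sqrt3$.** Let $a>\sqrt3$ and $R_k=2^{-k^2}$ for $k\ge1$. Let $X$ be the pure jump process that, for each $k$, makes jumps of length $R_k$ at rate one in uniformly distributed directions. It is isotropic and not compound Poisson.

Choose $\eta>0$ with $a(\frac12-\eta)>\frac{\sqrt3}2$. The intervals $I_k=(\eta R_k,(1-\eta)R_k)$ are disjoint for $k\ge k_0$, with $k_0$ large. Put
$$f(y)=a\operatorname{dist}\Big(|y|,\ \mathbb R\setminus\bigcup_{k\ge k_0}I_k\Big).$$
On $B_1$, the measure $q$ differs from $q^0=\int_0^1\mathbb P(X_t\in\cdot)\,dt/t$ by a finite measure. Let $L_k(t)$ be the total length of the jumps shorter than $R_k$ up to time $t$. Then $\mathbb EL_k(t)\le t4^{-k}R_k$.

If $|X_t|\in I_k$, then one of the following events has occurred by time $t$.

* $L_k(t)\ge\eta R_k$. This has probability at most $t4^{-k}/\eta$.
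* There is a jump longer than $R_k$, and $|X_t|<R_k$. Conditioning on everything except the direction of the first such jump bounds the probability by $Ckt\,R_k/R_{k-1}\le C'kt4^{-k}$.
* There is no jump longer than $R_k$, and there are at least two of length $R_k$. This has probability at most $t^2e^{-(k-1)t}$.

Hence $q^0(\{|x|\in I_k\})=O(k^{-2})$. Since $m_f\le C1_{\bigcup I_k}$, condition 2 holds by (13).

Now let $x^{(k)}=R_k(\frac12,0,\dots,0,\frac{\sqrt3}2)$, so that $|x^{(k)}|=R_k$. By the choice of $\eta$, there is a fixed $\eta'\in(0,\frac14)$ such that the disjoint balls $B(x^{(k)},2\eta'R_k)$, $k\ge k_0$, lie in $A_f$.

Consider the event that by time $t$ there is exactly one jump of length at least $R_k$, that this jump lies in $B(x^{(k)},\eta'R_k)$, and that $L_k(t)<\eta'R_k$. For $t\le1$ and large $k$, its probability is at least $cte^{-kt}$. Hence $q^0(B(x^{(k)},2\eta'R_k))\ge c'/k$.

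So $q^0(A_f)=\infty$ and condition 3 fails. By (1) and Theorem 1(a), condition 1 fails too. ∎

## 8. Proofs of the corollaries

*Proof of Corollary 3.* The profile of $q$ is nonincreasing, so Lemma 9 gives $q(r)\le Cr^{-d}$.

For unimodal processes, $\psi(u)\le\pi^2\psi(u')$ whenever $u\le u'$ [5, Proposition 2]. Together with $\psi(2u)\le4\psi(u)$, this gives
$$\Big|\log\frac{\lambda+\psi(wu)}{\lambda+\psi(u)}\Big|\le C+2|\log w|\qquad(\lambda,u,w>0).$$
Lemma 9 also gives $\int|\gamma_r-1_{B_r}|\,dq\le C$. Letting $\lambda\downarrow0$ in (11), we obtain
$$\Big|\,q(B_R\setminus B_r)-\log\frac{\psi(1/r)}{\psi(1/R)}\Big|\le C\qquad(0<r<R).\tag{14}$$

Suppose (LS) holds. By (14), there is $L>1$ with $q(B_{Lr}\setminus B_r)\ge1$ for all $r\le1/L$. By monotonicity, $q(r)\ge cr^{-d}$ for these $r$. Theorems 1(a) and 2 now give (BD) and (B).

Suppose (LS) fails. Then $\liminf_{r\to0}r^dq(r)=0$, since otherwise $q(r)\ge cr^{-d}$ on $(0,1]$ and (14) would give (LS). Choose $r_1<\frac12$ and $r_{k+1}<r_k/2$ with $r_k^dq(r_k)\le2^{-k}$. Put
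$$f(y)=\operatorname{dist}\Big(|y|,\ \mathbb R\setminus\bigcup_k(r_k,2r_k)\Big).$$
Then $\int f(y)q(|y|)\,dy\le C\sum_k2^{-k}$, so $A_f$ is minimally thin at $0$. By scaling, each $k$ contributes the same positive amount to $\int f(y)|y|^{-d}dy$, and likewise to $\int_{A_f}|x|^{-d}dx$. So both (B) and (BD) fail. ∎

*Proof of Corollary 4.* Let $\Sigma$ be the subordinator, with the convention $\psi(\xi)=\phi(|\xi|^2)$. The measure
$$\nu(du)=u\int_0^\infty\mathbb P(\Sigma_t\in du)\,\frac{dt}{t}$$
has Laplace transform $\phi'(w)/\phi(w)=\ell(w)/w$. Put $\nu_r(F)=\nu(r^2F)/(r^2\ell(r^{-2}))$. Then
$$q(r)=r^{-d}\,\ell(r^{-2})\int_0^\infty(4\pi u)^{-d/2}e^{-1/(4u)}\,u^{-1}\,\nu_r(du).$$

As $r\to0$, the Laplace transform of $\nu_r$ tends to $1/w$. So $\nu_r$ tends vaguely to Lebesgue measure on $[0,\infty)$. Potter's bounds and $\ell\le1$ give, for small $r$ and all $u\ge1$,
$$\nu_r([0,u])\le e\,u\,\frac{\ell(r^{-2}/u)}{\ell(r^{-2})}\le Cu^{3/2}.$$
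The integrand extends continuously to $[0,\infty)$ and is $O(u^{-2})$ at infinity, so we may pass to the limit:
$$q(r)\sim\pi^{-d/2}\,\Gamma(d/2)\,r^{-d}\,\ell(r^{-2})\qquad(r\to0).$$
Theorem 2 completes the proof. ∎
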